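\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Fact}{Fact}

\newcommand{\ed}{\ \stackrel{d}{=} \ }
\newcommand{\VV}{{\mathcal V}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\Rbold}{{\mathbb R}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bi}{{\bf i}}
\newcommand{\Hbar}{{\overline H}}
\newcommand{\Fbar}{{\overline F}}
\newcommand{\tX}{{\widetilde X}}
\newcommand{\tY}{{\widetilde Y}}
\newcommand{\qed}{\hfill \rule{1ex}{1ex}}

\title{{\bf Endogeny for the Logistic Recursive Distributional Equation
via Jensen's Inequality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Bandyopadhyay's theorem that the
\emph{recursive tree process} of the \emph{Logistic recursive distributional
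equation} is \emph{endogenous}. We measure the discrepancy between two coupled
Logistic variables by a single number $D$, and show that one step of the
recursion replaces $D$ by at most $1-e^{-D}$. This takes one Poisson
computation and Jensen's inequality. Endogeny and \emph{bivariate uniqueness}
both follow directly, without solving an integral or differential equation and
without the general theory relating the two notions.
\end{abstract}

\section{Introduction and the Main Result}
\label{Sec:Intro}

A \emph{recursive distributional equation} (RDE) asks for a law which is
reproduced when independent samples from it are combined by a given random
map. Placing independent copies of that map at the vertices of a tree turns a
solution into a stationary process, the \emph{recursive tree process} (RTP).
Aldous and Bandyopadhyay \cite{AlBa05} made a systematic study of when the
random maps determine this process.

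This article concerns the \emph{Logistic RDE}
\begin{equation}
X \ed \min_{j \geq 1} \left( \xi_j - X_j \right) \quad \mbox{on } \Rbold .
\label{Equ:RDE}
\end{equation}
Here $(\xi_j)_{j \geq 1}$ is a rate $1$ Poisson process on $(0,\infty)$, and
the $X_j$ are i.i.d.\ copies of $X$, independent of $(\xi_j)$. It is solved by
the Logistic law, whose distribution function is $H(x) := 1/(1+e^{-x})$.

Let $\VV$ be the tree of finite words in the positive integers, with root
$\emptyset$, and let $|\bi|$ be the length of the word $\bi$. To the vertices
attach independent rate $1$ Poisson processes
$\Xi_{\bi} = (\xi_{\bi j})_{j \geq 1}$ on $(0,\infty)$, called the
\emph{innovations}, and put
\[
\GG_d := \sigma\left( \Xi_{\bi} : |\bi| < d \right), \qquad
\GG := \sigma\left( \Xi_{\bi} : \bi \in \VV \right).
\]
The \emph{invariant RTP with Logistic marginals} is the process
$(X_{\bi})_{\bi \in \VV}$, provided by Kolmogorov's consistency theorem, for
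which
\begin{itemize}
\item[(i)] $X_{\bi} = \min_{j \geq 1} \left( \xi_{\bi j} - X_{\bi j} \right)$
           a.s., for every $\bi \in \VV$;
\item[(ii)] for every $d \geq 0$, the family $(X_{\bi})_{|\bi| = d}$ is i.i.d.\
           Logistic and is independent of $\GG_d$.
\end{itemize}

\begin{Definition}
The RTP is \emph{endogenous} if $X_{\emptyset}$ agrees a.s.\ with a
$\GG$-measurable random variable.
\end{Definition}

\subsection{Main Result}

\begin{Theorem}[Bandyopadhyay \cite{Ba11}]
\label{Thm:Main}
Endogeny holds for the invariant RTP of (\ref{Equ:RDE}) with Logistic
marginals.
\end{Theorem}

Our contribution is the proof. Besides Tonelli's theorem and Jensen's
inequality, it needs only the marking theorem for Poisson processes
\cite{Ki93}: if $(W_j)$ are i.i.d.\ with law $\nu$ and independent of
$(\xi_j)$, then the numbers of points $(\xi_j, W_j)$ in disjoint measurable
sets are independent Poisson variables, with means given by the measure
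$dt \otimes \nu$.

\subsection{Outline of the Paper}

Section \ref{Sec:Background} describes the origin of the problem and the
earlier work. The whole proof is in Sections \ref{Sec:Bivariate} and
\ref{Sec:Proof}, apart from two elementary facts about $H$ which are checked in
the appendix. Section \ref{Sec:Remarks} records some by-products.

\section{Background and Earlier Work}
\label{Sec:Background}

Aldous \cite{Al01} used the variables $X_{\bi}$ to build an optimal matching of
the tree $\VV$ with edge weights $\xi_{\bi j}$, and deduced the $\zeta(2)$
limit in the random assignment problem. He left open whether the weights
determine these variables. Theorem \ref{Thm:Main} says that they do. It later
served as an input to the analysis of belief propagation by Salez and Shah
\cite{SaSh09}.

The proof in \cite{Ba11} goes through \emph{bivariate uniqueness}, the
assertion that the diagonal coupling is the only coupling of two Logistic
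variables preserved by running the recursion on both with the same
innovations. That assertion is reduced to a non-linear integral equation. A
monotone iteration and a change of variables lead to a second integral
equation, which is settled by differentiating a specially chosen auxiliary
function. One then checks weak continuity of the bivariate map and appeals to
the equivalence theorem \cite[Theorem 11]{AlBa05}. Mach, Sturm and Swart
\cite{MaStSw18} have since shown, in their setting, that this theorem needs no
continuity hypothesis.

Other methods have been developed for related equations. W\"{a}stlund
\cite{Wa12} treats a truncated matching problem through a two-person game.
Kleptsyn and Triestino \cite{KlTr16} prove endogeny in pseudo-dimension $q>1$
by a cut-off construction, which relies on convergence results for the
iterated RDE. More recently, Kang and Liu \cite{KaLi26a, KaLi26b} have proved
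uniqueness of the messages in monomer-dimer models on locally finite graphs,
and Shkrob \cite{Sh26} has used the Mecke equation to identify the upper and
lower solutions of the assignment recursion at positive temperature.

We borrow two ideas. The Poisson computation (\ref{Equ:v}) below is, in
different notation, the one with which \cite{Ba11} begins. Resampling a distant
generation is the device behind \cite[Theorem 11]{AlBa05}. The step we add is
to integrate (\ref{Equ:v}) against $H$, which closes it into an inequality
between two numbers. The weight $H$ is an eigenfunction of the linearized
recursion (Remark (b)). Linear operators of this kind also play a role in
\cite{Wa12} and in Warren's criterion for endogeny \cite{War05}.

\section{A Bivariate Inequality for the Logistic RDE}
\label{Sec:Bivariate}

Write $\Hbar := 1-H$ and $\varphi(x) := \log(1+e^x)$. For Logistic variables
$X$ and $Y$ with an arbitrary joint law, define
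\[
D(X,Y) := \bE\left[ \left( \varphi(X) - \varphi(Y) \right)^+ \right].
\]
Both $\varphi(X)$ and $\varphi(Y)$ have mean $1$ (Fact \ref{Fact:phi}), so
$D(X,Y) \leq 1$ and $\bE|\varphi(X) - \varphi(Y)| = 2D(X,Y)$. Since
$\varphi' = H$, Tonelli's theorem gives
\begin{equation}
D(X,Y) = \int_{\Rbold} H(x) \, \bP\left( Y \leq x < X \right) dx .
\label{Equ:D}
\end{equation}

\begin{Theorem}
\label{Thm:Inequality}
Let $(X_j,Y_j)_{j \geq 1}$ be i.i.d.\ copies of a pair $(X,Y)$ with Logistic
marginals, independent of the Poisson process $(\xi_j)_{j \geq 1}$. Then
\[
\tX := \min_{j \geq 1} \left( \xi_j - X_j \right) \quad \mbox{and} \quad
\tY := \min_{j \geq 1} \left( \xi_j - Y_j \right)
\]
are Logistic, and
\[
D(\tX, \tY) \leq 1 - e^{-D(X,Y)} .
\]
\end{Theorem}

\noindent
\emph{Proof :} Put $v(s) := \bP(Y \leq s < X)$. As $X$ and $Y$ have the same
continuous law,
\[
\bP(X < s \leq Y) = \Hbar(s) - \bP(X > s, \, Y > s) = v(s).
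\]
Fix $x \in \Rbold$ and consider
\[
M := \#\{ j : \xi_j - X_j \leq x \}, \qquad
N := \#\{ j : \xi_j - Y_j \leq x < \xi_j - X_j \}.
\]
These count the marked points $(\xi_j, X_j, Y_j)$ in two disjoint sets. Hence
they are independent Poisson variables, with means
\begin{align*}
\bE M &= \int_0^{\infty} \bP(X \geq t-x) \, dt
       = \int_{-x}^{\infty} \Hbar(s) \, ds = \varphi(x), \\
\bE N &= \int_0^{\infty} \bP(X < t-x \leq Y) \, dt
       = \int_{-x}^{\infty} v(s) \, ds =: V(x).
\end{align*}
Because $M$ is a.s.\ finite for every $x$, the minimum defining $\tX$ is
attained, and $\bP(\tX > x) = \bP(M=0) = e^{-\varphi(x)} = \Hbar(x)$. So $\tX$
is Logistic, and likewise $\tY$. Moreover,
\begin{equation}
\bP( \tY \leq x < \tX ) = \bP(M = 0, \, N \geq 1)
= \Hbar(x) \left( 1 - e^{-V(x)} \right).
\label{Equ:v}
\end{equation}

Let $Z$ be a Logistic variable. Its density is $H\Hbar$ (Fact \ref{Fact:H}), so
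(\ref{Equ:D}), (\ref{Equ:v}) and Jensen's inequality give
\[
D(\tX,\tY) = \bE\left[ 1 - e^{-V(Z)} \right] \leq 1 - e^{-\bE V(Z)} .
\]
Finally, by Tonelli's theorem and (\ref{Equ:D}),
\[
\bE V(Z) = \int_{\Rbold} v(s) \, \bP(Z > -s) \, ds
= \int_{\Rbold} v(s) \, H(s) \, ds = D(X,Y).
\]
\qed

\medskip

Bivariate uniqueness is an immediate consequence, although we shall not need
it.

\begin{Corollary}
If in Theorem \ref{Thm:Inequality} we have $(\tX,\tY) \ed (X,Y)$, then $X=Y$
a.s.
\end{Corollary}

\noindent
\emph{Proof :} The number $D = D(X,Y)$ satisfies $D \leq 1-e^{-D}$, so $D=0$.
Thus $\varphi(X) = \varphi(Y)$ a.s., and $\varphi$ is one-to-one. \qed

\section{Proof of Theorem \ref{Thm:Main}}
\label{Sec:Proof}

Let $\psi(a) := 1-e^{-a}$. This function is continuous and increasing, and
$0<\psi(a)<a$ for $a>0$. So its iterates satisfy $\psi^d(1) \downarrow 0$.

Fix $d \geq 1$. Take i.i.d.\ Logistic variables $(Y_{\bi})_{|\bi|=d}$,
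independent of the RTP and its innovations, and define
$Y_{\bi} := \min_{j \geq 1} (\xi_{\bi j} - Y_{\bi j})$ for $|\bi|<d$. By (ii),
the pairs $(X_{\bi},Y_{\bi})$ of generation $d$ are i.i.d., have Logistic
marginals, and form a family independent of $\GG_d$. Each pair of the preceding
generation is the same function of its own innovation and of its children's
pairs. These properties therefore pass from each generation $k+1$ to generation
$k$, with $\GG_k$ in place of $\GG_{k+1}$, and Theorem \ref{Thm:Inequality}
applies at every step. Starting from $D \leq 1$ in generation $d$, we reach
\[
D(X_{\emptyset}, Y_{\emptyset}) \leq \psi^d(1).
\]

Given $\GG_d$, the variables $X_{\emptyset}$ and $Y_{\emptyset}$ are the same
function of two independent, identically distributed families. So they are
conditionally i.i.d., and
$\bE[\varphi(Y_{\emptyset}) \mid \GG_d, X_{\emptyset}]
= \bE[\varphi(X_{\emptyset}) \mid \GG_d]$. By the conditional Jensen
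inequality,
\begin{equation}
\bE \big| \varphi(X_{\emptyset})
 - \bE[\varphi(X_{\emptyset}) \mid \GG_d] \big|
\leq \bE \big| \varphi(X_{\emptyset}) - \varphi(Y_{\emptyset}) \big|
\leq 2\psi^d(1).
\label{Equ:Approx}
\end{equation}
Letting $d \to \infty$, we see that $\varphi(X_{\emptyset})$ is an $L^1$ limit
of $\GG$-measurable variables, and hence agrees a.s.\ with one. Since $\varphi$
is a homeomorphism from $\Rbold$ onto $(0,\infty)$, the same is true of
$X_{\emptyset}$. \qed

\section{Final Remarks}
\label{Sec:Remarks}

(a) The proof is quantitative. The inequality $\tanh(a/2) \leq a/2$ rearranges
to $1/\psi(a) \geq 1/a + 1/2$. Hence $\psi^d(1) \leq 2/(d+2)$, and the error in
(\ref{Equ:Approx}) is at most $4/(d+2)$. The number $\psi^d(1)$ is the
probability that a critical Poisson Galton--Watson process survives for $d$
generations.

\medskip

\noindent
(b) Linearizing (\ref{Equ:v}) at $v=0$ gives the operator
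$v \mapsto \Hbar(x) \int_{-x}^{\infty} v(s) \, ds$. The last display in the
proof of Theorem \ref{Thm:Inequality} says that this operator preserves
$\int Hv$. In other words, $H$ is a left eigenfunction with eigenvalue $1$, and
this is the reason for the choice of $D$. The linear term neither gains nor
loses, and the decay comes entirely from the strict concavity of $\psi$.

\medskip

\noindent
(c) The explicit form of $H$ is not essential. Give $(\xi_j)$ any intensity
$\lambda(t)\,dt$, where $\lambda \geq 0$ is locally integrable on $\Rbold$ and
vanishes on $(-\infty,0]$. Suppose the resulting RDE has a real-valued solution
$X$, with distribution function $F$ and tail $\Fbar$. Then its RTP is
endogenous, with the same bound. To see this, redefine
\[
h(x) := \bE \lambda(x+X), \qquad
\varphi(x) := \int_{-\infty}^x h(y) \, dy
            = \bE \int_{-\infty}^{x+X} \lambda(t) \, dt .
\]
Again $\bE M = \varphi(x)$, so the RDE reads $\Fbar = e^{-\varphi}$. The
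function $\varphi$ is finite, because $\varphi(x) = \infty$ would force
$X \leq x$ a.s., and then
$\varphi(x) \leq \int_{-\infty}^{2x} \lambda < \infty$. Thus $F$ has density
$h\Fbar$, the variable $\varphi(X)$ is Exponential with mean $1$, and $X$ is
a.s.\ a function of $\varphi(X)$, namely the quantile of $F$ at
$1-e^{-\varphi(X)}$. Formulas (\ref{Equ:D}) and (\ref{Equ:v}) hold with $h$ in
place of $H$, with $\Fbar$ in place of $\Hbar$, and with
$V(x) = \int \lambda(x+s) v(s) \, ds$. For $Z$ with law $F$ we still have
$\bE V(Z) = \int hv = D(X,Y)$, and the rest of the proof is unchanged.

The choice $\lambda(t) = t^{q-1}$ is the matching problem in pseudo-dimension
$q$. For $q>1$ a solution exists by Salez \cite{Sa15}, and we recover the
endogeny theorem of \cite{KlTr16} for matchings. The argument applies to any
solution for any $q>0$, but it says nothing about existence.

\section*{Appendix}

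We verify the two properties of the Logistic law used above.

\begin{Fact}
\label{Fact:H}
$\Hbar(-x) = H(x)$ and $H'(x) = H(x)\Hbar(x)$.
\end{Fact}

\noindent
\emph{Proof :} We have $\Hbar(x) = 1/(1+e^x)$ and $H'(x) = e^x/(1+e^x)^2$. \qed

\begin{Fact}
\label{Fact:phi}
$e^{-\varphi} = \Hbar$, $\varphi' = H$ and
$\int_{-x}^{\infty} \Hbar(s) \, ds = \varphi(x)$. If $X$ is Logistic, then
$\varphi(X)$ is Exponential with mean $1$.
\end{Fact}

\noindent
\emph{Proof :} The first two identities follow from
$\varphi(x) = \log(1+e^x)$. By Fact \ref{Fact:H} the integral equals
$\int_{-\infty}^x H(u) \, du = \varphi(x)$. Lastly,
$e^{-\varphi(X)} = \Hbar(X)$ is uniform on $(0,1)$. \qed

\end{document}
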